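# The Dirichlet problem with prescribed interior singularities: several poles without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson solved the Dirichlet problem with prescribed polar singularities for a cone subequation, assuming that a global subsolution with those singularities exists. They verified this assumption for several poles when the cone is convex. We remove the assumption: the polar problem is uniquely solvable for every cone, on every domain where the ordinary Dirichlet problem is solvable. For singularities of finite type, existence was known for one singular point and convex cones. We give a necessary and sufficient condition for solvability, valid for all cones and any number of points. We verify it for large non-convex classes, and we solve the problem for every rotation-invariant cone of Riesz characteristic $1<p<2$ when the boundary data are $C^2$. Two examples show that existence can fail.

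## 1. Introduction

### Setting

Let $n\ge 2$. A *subequation* is a closed set $\emptyset\ne F\subsetneq \mathrm{Sym}^2(\mathbb R^n)$ such that $A+P\in F$ whenever $A\in F$ and $P\ge0$. It is a *cone* if $tF=F$ for all $t>0$.

An upper semicontinuous function is *subharmonic* if every $C^2$ function touching it from above has Hessian in $F$ at the contact point. A lower semicontinuous function $v$ is *superharmonic* if no $C^2$ function touching it from below has Hessian in $\operatorname{Int}F$ at the contact point. Equivalently, $-v$ is subharmonic for the dual subequation $\widetilde F=\{A:-A\notin\operatorname{Int}F\}$. A real continuous function with both properties is *harmonic*.

Call a bounded domain $\Omega$ *regular* if every $\varphi\in C(\partial\Omega)$ has a harmonic extension in $C(\overline\Omega)$. By [HL1, Theorem 6.2], smooth domains that are strictly $F$-convex and strictly $\widetilde F$-convex are regular. In particular, balls and ellipsoids are regular.

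Let $P_e$ denote orthogonal projection onto the line through a unit vector $e$. A cone has *Riesz characteristic* $p$ if $I-pP_e\in\partial F$ for all $e$. Then the kernel
$$K_p(x)=|x|^{2-p}\ \ (p<2),\qquad \log|x|\ \ (p=2),\qquad -|x|^{2-p}\ \ (p>2)$$
is harmonic off the origin. Also $-P_e\notin F$, so every smooth boundary is strictly $\widetilde F$-convex [HL, Proposition 1.7].

### Previous results

To my knowledge, the best general existence results are those of Harvey and Lawson [HL]. They extend work of Lempert, Klimek, Lelong and Zeriahi on pluricomplex Green functions.

* **Polar singularities.** Theorem 1.4 of [HL] assumes a smooth strictly $F$-convex boundary, the condition (F3) that $-P_e\notin F$ for all $e$, and *Hypothesis (H)*: a subharmonic function on $\overline\Omega$ with all the prescribed singularities exists. For singularities given by a global fundamental solution, (H) is verified for one pole, and for several poles if $F$ is convex (Corollary 1.5, Theorem 3.5). Theorem 6.5 allows a compact polar set $\Sigma$, provided the model function is already harmonic on all of $\Omega\setminus\Sigma$.
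* **Finite singularities.** Theorem 7.4 of [HL] treats one singular point and convex $F$, under hypotheses (H3) and (H4) on densities. These are verified for convex $O(n)$-invariant cones with $1<p<2$, using [HL2], and for uniformly elliptic cones, using Armstrong–Sirakov–Smart [ASS]. For several points, Theorem 8.1 gives only bounds on the densities. Question 8.11 asks which values can be prescribed at the singular points.

Later work on the $k$-Hessian equations, such as [GMZ] and [X], proves higher regularity for one singular point. These equations correspond to convex cones.

### New results: the polar case

**Theorem 1.** *Let $F$ be any cone subequation, $\Omega$ a regular domain, and $U\subset\Omega$ open. Let $h:U\to[-\infty,+\infty]$ be continuous, with $\Sigma=\{h=\pm\infty\}$ compact and $h$ harmonic on $U\setminus\Sigma$. Then for every $\varphi\in C(\partial\Omega)$ there is exactly one $H\in C(\overline\Omega\setminus\Sigma)$ such that $H$ is harmonic on $\Omega\setminus\Sigma$, $H=\varphi$ on $\partial\Omega$, and $H-h$ is bounded near $\Sigma$.*

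Thus Hypothesis (H) is unnecessary, and (F3) and boundary convexity are replaced by regularity. The model $h$ need only be given near $\Sigma$, and it may have poles of both signs.

In particular, one can prescribe $H=\theta_jK_p(x-x_j)+O(1)$, with $\theta_j>0$, at any finite set of points for **every** cone of Riesz characteristic $p\ge2$. This includes the non-convex examples $\{\lambda_{\min}+(p-1)\lambda_{\max}\ge0\}$ and $\{\operatorname{tr}A^q\ge0\}$, $q$ odd, of [HL]. The same holds for the polar fundamental solutions of all the Isaacs operators in [ASS].

### New results: the finite case

Let $F$ be a cone. Fix a model $h\in C(\overline B_R)$ that is subharmonic on $B_R$, harmonic on $B_R\setminus\{0\}$, and satisfies $h(0)=0<h(z)$ for $z\neq0$.

**Problem (P).** Given a regular $\Omega$, a set $X=\{x_1,\dots,x_k\}\subset\Omega$, numbers $\theta_j>0$ and $\varphi\in C(\partial\Omega)$, find $H\in C(\overline\Omega)$, harmonic on $\Omega\setminus X$ and equal to $\varphi$ on $\partial\Omega$, with
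$$\lim_{z\to0}\frac{H(x_j+z)-H(x_j)}{h(z)}=\theta_j\qquad(1\le j\le k).$$

Define the upper and lower densities
$$\overline\Theta(u,a)=\limsup_{z\to0}\frac{(u(a+z)-u(a))^+}{h(z)},\qquad \underline\Theta(u,a)=\liminf_{z\to0}\frac{(u(a+z)-u(a))^+}{h(z)}.$$
We consider three properties.

* **(G)** $|z|=o(h(z))$ as $z\to0$.
* **(Z)** $\overline\Theta(u,a)=0$ whenever $u$ is harmonic near $a$.
* **(B)** (Bôcher property.) $\underline\Theta(u,a)=\overline\Theta(u,a)$ whenever $u$ is continuous and subharmonic near $a$ and harmonic in a punctured neighbourhood of $a$.

**Theorem 2.** *Assume (G). Let $\Omega,X,\varphi$ be as in (P), and let $\theta\in[0,\infty)^k$. There is exactly one $H_\theta\in C(\overline\Omega)$ that is subharmonic on $\Omega$, harmonic on $\Omega\setminus X$, equal to $\varphi$ on $\partial\Omega$, and satisfies, for each $j$,*
$$\overline\Theta(H_\theta,x_j)\ge\theta_j,\quad\text{with equality unless $H_\theta$ is harmonic near }x_j. \tag{1}$$
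*Equality holds in (1) for all data if and only if (Z) holds.*

**Theorem 3.** *For every cone $F$ and model $h$, the following are equivalent.*

1. *(B) holds.*
2. *(P) has a unique solution for all data and all $k$.*
3. *(P) has a solution whenever $\Omega$ is a ball, $X$ is its centre, $\theta_1=1$ and $\varphi$ is continuous.*

*Moreover, (B) implies (G) and (Z).*

Hypothesis (H3) of [HL] implies (B). So Theorem 3 removes convexity, (H4) and the restriction $k=1$ from [HL, Theorem 7.4], and adds a converse. It applies to every uniformly elliptic cone whose downward-pointing fundamental solution is of finite type (Section 4).

For degenerate cones we use the following weak ellipticity condition.

* **(E)** If $A\in F$ has a negative eigenvalue, then $A+sA^2\in\operatorname{Int}F$ for all $s>0$.

It holds for uniformly elliptic cones and for convex $O(n)$-invariant cones. It also holds for all the cones $\{\sum a_i\lambda_i\ge0\}$ with $a_i\ge0$ and $a_1>0$, where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues. These are in general neither convex nor uniformly elliptic.

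**Theorem 4.** *Let $F$ be a cone of Riesz characteristic $1<p<2$, and let $h=|x|^{2-p}$.*

*(a) (E) implies (Z). Hence under (E) the upper densities can be prescribed arbitrarily at any finite set.*

*(b) If $F$ is $O(n)$-invariant, then (Z) is equivalent to (B). Hence if $F$ also satisfies (E), problem (P) is uniquely solvable for all data.*

*(c) Let $F$ be $O(n)$-invariant, with no further assumption. If $\Omega$ is smooth and strictly $F$-convex and $\varphi\in C^2(\partial\Omega)$, then (P) has a unique solution, and*
$$H(x)=H(x_j)+\theta_j|x-x_j|^{2-p}+O(|x-x_j|).$$

Section 6 shows that (c) fails for merely continuous data. It also fails for a convex $U(m)$-invariant cone with $\varphi=0$.

Finally, we answer [HL, Question 8.11] by a parametrization.

**Theorem 5.** *In the setting of Theorem 4, assume (B) and fix $\Omega,X,\varphi$. Let $\mathcal V\subset\mathbb R^k$ be the set of vectors $H|_X$, where $H\in C(\overline\Omega)$ is harmonic on $\Omega\setminus X$ and equals $\varphi$ on $\partial\Omega$. Then $\theta\mapsto H_\theta|_X$ is a homeomorphism from $[0,\infty)^k$ onto $\mathcal V$, and*
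$$\mathcal V=\{u|_X:\ u\in C(\overline\Omega)\text{ subharmonic on }\Omega,\ u\le\varphi\text{ on }\partial\Omega\}. \tag{2}$$
*The set $\mathcal V$ is closed, and it is convex if $F$ is convex.*

## 2. Tools

In this section $F$ is any subequation. We use three standard facts, together with their duals for superharmonic functions.

**(S1) Comparison** [HL1, Theorem 6.5 and Proposition 2.3]. Let $D$ be bounded and open. Suppose $u$ and $-v$ are upper semicontinuous on $\overline D$, with $u$ subharmonic and $v$ superharmonic on $D$. Then $u-v\le\max_{\partial D}(u-v)$ on $D$.

**(S2) Stability** [HL1], [CIL]. Subharmonicity is a local property. It is preserved by translations, finite maxima, locally uniform limits, and addition of convex $C^2$ functions. The upper semicontinuous regularization of the supremum of a family of subharmonic functions, locally bounded above, is subharmonic.

**(S3) Bump lemma** [CIL, Lemma 4.4]. Suppose $u$ is subharmonic and locally bounded, and its lower semicontinuous regularization $u_*$ fails to be superharmonic at $y$. Then there is a subharmonic $u'\ge u$ with $u'\ne u$ and $u'=u$ outside an arbitrarily small ball about $y$. If $u$ is continuous, so is $u'$.

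The first lemma is the reason Hypothesis (H) is unnecessary. Its patching step is in the style of Richberg [R].

**Lemma 2.1 (Extension).** *Let $\Sigma$ be a compact subset of an open set $U$, and let $h$ be real, continuous and subharmonic on $U\setminus\Sigma$. Then there are a constant $\Lambda$ and a continuous subharmonic function $\psi$ on $\mathbb R^n\setminus\Sigma$ with $\psi=h+\Lambda|x|^2$ near $\Sigma$.*

*Proof.* Choose $\rho\in C_c^\infty(U)$ with $\rho=7$ near $\Sigma$. Choose $\eta>0$ such that $|x|^2-\eta\rho$ is convex. The set $K=\{1\le\rho\le6\}$ is compact in $U\setminus\Sigma$. Let $K'\subset U\setminus\Sigma$ be a compact neighbourhood of $K$, and put
$$g_0(x)=\max_{y\in K'}\big(h(y)-|x-y|^2/\varepsilon\big),\qquad x\in\mathbb R^n.$$
Then $g_0+|x|^2/\varepsilon$ is convex.

For small $\varepsilon$ we have $|g_0-h|<\eta$ on $K$, and for $x$ near $K$ the maximum is attained in the interior of $K'$. A test function for $g_0$ at such an $x$ translates to a test function for $h$ at the maximizing point. Hence $g_0$ is subharmonic near $K$.

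Put $g=g_0+\eta(4-\rho)$. Then $g+|x|^2$ is subharmonic near $K$, and
$$g<h\ \text{ on }\{5\le\rho\le6\},\qquad g>h\ \text{ on }\{1\le\rho\le3\}.$$
Define $w=h$ on $\{\rho>5\}\setminus\Sigma$ and $w=\max(h,g)$ on $\{1<\rho<6\}$. The two definitions agree on the overlap. The function $w+|x|^2$ is subharmonic, and $w=g$ on $\{1<\rho<3\}$.

Take a smooth $\chi\ge0$ with $\chi=1$ on $\{\rho\ge2\}$ and $\chi=0$ on $\{\rho\le3/2\}$. Extend $\chi w$ by zero and set
$$\psi=\chi w+\Lambda|x|^2.$$
If $\Lambda\ge1$, then $\psi$ is subharmonic on $\{\rho>2\}\setminus\Sigma$.

On $\{\rho<3\}$ we have $\psi=\chi g+\Lambda|x|^2$. The function $g$ is semiconvex, hence locally Lipschitz. So, in the sense of distributions,
$$D^2(\chi g)=\chi D^2g+D\chi\otimes Dg+Dg\otimes D\chi+gD^2\chi\ge-CI.$$
Every upper test function for $\psi$ on $\{\rho<3\}$ therefore has Hessian at least $(2\Lambda-C)I$. This matrix lies in $F$ when $\Lambda$ is large. ∎

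**Lemma 2.2 (Barriers).** *Let $\Omega$ be regular, $\Sigma\subset\Omega$ compact, and $\varphi\in C(\partial\Omega)$. Let $\psi\in C(\overline\Omega\setminus\Sigma)$ be subharmonic on $\Omega\setminus\Sigma$, with $\psi\le\varphi$ on $\partial\Omega$. For each $y\in\partial\Omega$ and $\varepsilon>0$ there is a function $u_{y,\varepsilon}$ with the same properties as $\psi$, equal to $\psi$ near $\Sigma$, and with $u_{y,\varepsilon}(y)\ge\varphi(y)-\varepsilon$.*

*Proof.* Choose an open set $V$ with $\Sigma\subset V\Subset\Omega$. For large $M$, the function $q=\varphi(y)-\varepsilon-M|x-y|^2$ is superharmonic, $q\le\varphi$ on $\partial\Omega$, and $q<\psi$ on $\partial V$. Let $b$ be the harmonic extension of $q|_{\partial\Omega}$. By (S1), $b\le q$, so $b<\psi$ near $\partial V$. Take $u_{y,\varepsilon}=\psi$ on $V\setminus\Sigma$ and $u_{y,\varepsilon}=\max(\psi,b)$ on $\overline\Omega\setminus V$. ∎

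The next lemma is a form of the removability criterion of Caffarelli, Li and Nirenberg [CLN, Theorem 1.1].

**Lemma 2.3.** *Let $u$ be continuous near $a$ and superharmonic off $a$, but not superharmonic at $a$. Then there is an affine function $\ell$ with $\ell(a)=u(a)$ such that $u-\ell$ has a strict local minimum at $a$.*

*Proof.* Take $a=0$. There is a quadratic polynomial $q$ with $D^2q\in\operatorname{Int}F$, $q(0)=u(0)$, and $u>q$ on some $\overline B_r\setminus\{0\}$. If $\delta$ is small and $|\xi|\le\delta$, the minimum of $u-q-\xi\cdot z$ over $\overline B_r$ is attained in the interior. Since $u$ is superharmonic off $0$, it is attained at $0$. Thus $u-q\ge\delta|z|$. Let $\ell$ be the affine part of $q$. ∎

## 3. The polar case

We first extend the comparison argument of [HL, §5] to poles of both signs.

**Lemma 3.1.** *In the setting of Theorem 1, let $u$ and $-v$ be real and upper semicontinuous on $\overline\Omega\setminus\Sigma$. Suppose that $u$ is subharmonic and $v$ is superharmonic on $\Omega\setminus\Sigma$, and that $u-h$ and $v-h$ are bounded near $\Sigma$. If $u\le v$ on $\partial\Omega$, then $u\le v$ on $\Omega\setminus\Sigma$.*

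*Proof.* Let $\Sigma^\pm=\{h=\pm\infty\}$. Choose open neighbourhoods $V^\pm\Subset U$ of $\Sigma^\pm$, with disjoint closures, such that $u-h$ and $v-h$ are bounded on $\overline{V^\pm}\setminus\Sigma$. Fix $\delta>0$ and put $u_\delta=u+\delta|x|^2$.

For $t>0$ the function $tu_\delta$ is subharmonic, and
$$tu_\delta-v=(t-1)h+O(1)\quad\text{near }\Sigma.$$
This tends to $-\infty$ at $\Sigma^-$ if $t>1$, and at $\Sigma^+$ if $t<1$. Apply (S1) on $V^\pm\cap\{|h|<T\}$ with the corresponding choice of $t$. Let $T\to\infty$ and then $t\to1$. We get
$$\sup_{V^\pm\setminus\Sigma}(u_\delta-v)\le\max_{\partial V^\pm}(u_\delta-v).$$
Hence $u_\delta-v$ attains its supremum over $\overline\Omega\setminus\Sigma$ at some point $y$.

Suppose $y\in\Omega$. The function $\ell=\delta|x|^2-\delta|x-y|^2$ is affine, and $u+\ell-v$ has a strict local maximum at $y$. This contradicts (S1) on a small ball. So $y\in\partial\Omega$, which gives $u-v\le\delta\max_{\partial\Omega}|x|^2$. Let $\delta\to0$. ∎

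**Proof of Theorem 1.** Uniqueness follows from Lemma 3.1.

For existence, let $\mathcal S$ be the family of real upper semicontinuous functions $u$ on $\overline\Omega\setminus\Sigma$ such that $u$ is subharmonic on $\Omega\setminus\Sigma$, $u\le\varphi$ on $\partial\Omega$, and $u-h$ is bounded near $\Sigma$.

Apply Lemma 2.1, subtract a large constant, and apply Lemma 2.2. This gives continuous functions $u_{y,\varepsilon}\in\mathcal S$ with $u_{y,\varepsilon}(y)\ge\varphi(y)-\varepsilon$.

Apply the same construction to $\widetilde F$, $-h$ and $-\varphi$, and change signs. This gives continuous superharmonic functions $v_{y,\varepsilon}$ such that $v_{y,\varepsilon}\ge\varphi$ on $\partial\Omega$, $v_{y,\varepsilon}(y)\le\varphi(y)+\varepsilon$, and $v_{y,\varepsilon}-h$ is bounded near $\Sigma$.

Put $H=\sup\mathcal S$. By Lemma 3.1, its semicontinuous regularizations satisfy
$$u_{y,\varepsilon}\le H_*\le H^*\le v_{y,\varepsilon}$$
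for all $y$ and $\varepsilon$. So $H_*=H^*=\varphi$ on $\partial\Omega$, and both differ from $h$ by bounded amounts near $\Sigma$. By (S2), $H^*\in\mathcal S$, so $H=H^*$. By (S3), $H_*$ is superharmonic. Lemma 3.1 now gives $H^*\le H_*$. Thus $H$ is continuous and harmonic. ∎

**Remark.** If $\Sigma^+=\emptyset$, the proof uses only $tF\subset F$ for $t\ge1$. Theorem 1 then also covers inhomogeneous equations such as $\sigma_k(D^2u)=1$.

## 4. The finite case: Theorems 2 and 3

From now on $F$ is a cone, $h$ is a finite model, and all functions considered are continuous.

For $0<t<\min_{\partial B_R}h$, put $D_t=\{z\in B_R:h(z)<t\}$. These open sets shrink to $\{0\}$ as $t\to0$, and $h=t$ on $\partial D_t$. Set
$$M_t(u,a)=\frac1t\max_{z\in\partial D_t}\big(u(a+z)-u(a)\big)^+.$$
The next lemma adapts the usual monotonicity argument (see [HL2]) to the model $h$.

**Lemma 4.1.**

*(a) If $u$ is subharmonic near $a+\overline D_t$, then*
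$$u(a+z)-u(a)\le M_t(u,a)\,h(z)\qquad(z\in D_t).$$
*Consequently $\overline\Theta(u,a)=\inf_tM_t(u,a)=\lim_{t\to0}M_t(u,a)<\infty$.*

*(b) Let $u$ be superharmonic on $a+(D_t\setminus\{0\})$, and let $c>0$. If $u(a+z)-u(a)\ge ct$ for $z\in\partial D_t$, then $u(a+z)-u(a)\ge c\,h(z)$ for $z\in D_t$.*

*Proof.* Both inequalities follow from (S1) on $D_t\setminus\{0\}$. The first gives $\overline\Theta\le M_t$ for each $t$. On the other hand, $\limsup_{t\to0}M_t\le\overline\Theta$ by definition. ∎

We record four consequences.

* **(D1)** A locally uniformly bounded family of subharmonic functions is locally equicontinuous. This follows from (a).
* **(D2)** Under locally uniform convergence, $\overline\Theta(\cdot,a)$ is upper semicontinuous on subharmonic functions, by (a). Likewise, $\underline\Theta(\cdot,a)$ is lower semicontinuous on functions that are superharmonic off $a$, by (b).
* **(D3)** If $u$ is subharmonic and $c>\overline\Theta(u,a)$, then $u(x)-u(y)\le c\,h(x-y)$ for all $x,y$ near $a$. Indeed, $M_t(u,a)<c$ for some $t$, and then $M_t(u,y)<c$ for $y$ near $a$.
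* **(D4)** Assume (G). Let $u$ be subharmonic near $a$ and harmonic off $a$. Then $u$ is harmonic near $a$ if and only if $\underline\Theta(u,a)=0$.

To prove (D4), note that positive lower density forces a strict local minimum, which (S1) forbids for a harmonic function. Conversely, if $u$ is not harmonic near $a$, Lemmas 2.3 and 4.1(b) give $u-\ell\ge c\,h(\cdot-a)$ near $a$, for some $c>0$. By (G), $\underline\Theta(u,a)\ge c$.

**Proof of Theorem 2.** Let $\mathcal S$ be the family of $u\in C(\overline\Omega)$ that are subharmonic on $\Omega$ and satisfy
$$u\le\varphi\text{ on }\partial\Omega,\qquad\overline\Theta(u,x_j)\ge\theta_j\ \text{ for all }j.$$

*Step 1: the envelope.* Apply Lemma 2.1 to the function equal to $\theta_jh(x-x_j)$ near each $x_j$, and subtract a large constant. The resulting function $\psi$ is continuous and subharmonic across $X$. By (G), the added quadratic does not change the densities. So $\psi\in\mathcal S$.

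The family $\mathcal S$ is closed under maxima. Indeed, if $w=\max(u,u')$ and $u(x_j)\ge u'(x_j)$, then $w-w(x_j)\ge u-u(x_j)$. Every member of $\mathcal S$ lies below the harmonic extension $H_0$ of $\varphi$.

Put $H=\sup\mathcal S$. By (D1), the members of $\mathcal S$ lying above $\psi$ are locally equicontinuous. Hence $H$ is the locally uniform limit on $\Omega$ of an increasing sequence in $\mathcal S$. Lemma 2.2 gives $u_{y,\varepsilon}\le H\le H_0$, so $H\in C(\overline\Omega)$ and $H=\varphi$ on $\partial\Omega$. By (S2) and (D2), $H\in\mathcal S$. By (S3), $H$ is harmonic off $X$.

*Step 2: property (1).* Suppose that $H$ is not harmonic near $x_j$ and that $\overline\Theta(H,x_j)>\theta_j$. By Lemma 2.3 there are an affine $\ell$ and a small ball $B$ centred at $x_j$ such that $H(x_j)=\ell(x_j)$ and $H>\ell$ on $\overline B\setminus\{x_j\}$. Choose $\varepsilon\in(0,1)$ and $\delta$ with
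$$(1-\varepsilon)\overline\Theta(H,x_j)\ge\theta_j,\qquad0<\delta<\varepsilon\min_{\partial B}(H-\ell).$$
On $B$, replace $H$ by
$$\max\{H,\ \ell+(1-\varepsilon)(H-\ell)+\delta\}.$$
The new function equals $H$ near $\partial B$, so it is subharmonic on $\Omega$. Near $x_j$ it equals the second entry of the maximum. By (G), its upper density at $x_j$ is $(1-\varepsilon)\overline\Theta(H,x_j)$. It therefore belongs to $\mathcal S$ and exceeds $H$ at $x_j$, a contradiction.

*Step 3: uniqueness.* Let $H'$ have all the stated properties. Let $X'\subset X$ be the set of points near which $H'$ is not harmonic. By (1) and (D4),
$$\theta_j=\overline\Theta(H',x_j)>0\qquad(x_j\in X').$$
For $\varepsilon>0$, (S1) shows that $(1+\varepsilon)H-H'$ attains its maximum over $\overline\Omega$ on $\partial\Omega\cup X'$. A maximum at $x_j\in X'$ would give
$$(1+\varepsilon)(H-H(x_j))\le H'-H'(x_j),$$
and hence $(1+\varepsilon)\theta_j\le\theta_j$, which is false. So the maximum is attained on $\partial\Omega$. Letting $\varepsilon\to0$ gives $H\le H'$. Since $H'\in\mathcal S$, we get $H'=H$.

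*Step 4: the role of (Z).* If (Z) holds and $H_\theta$ is harmonic near $x_j$, then $0=\overline\Theta(H_\theta,x_j)\ge\theta_j\ge0$. So equality always holds in (1).

If (Z) fails, take $u$ harmonic near a closed ball centred at $a$, and take $0<\theta<\overline\Theta(u,a)$. For the boundary values of $u$ on this ball and $X=\{a\}$, uniqueness gives $H_\theta=u$. The inequality in (1) is then strict. ∎

The necessity of (B) comes from the following obstruction.

**Lemma 4.2.** *Let $u\in C(\overline\Omega)$ be harmonic on $\Omega\setminus\{a\}$, and suppose $\underline\Theta(u,a)<\theta<\overline\Theta(u,a)$. Then (P) has no solution with $X=\{a\}$, density $\theta$ and $\varphi=u|_{\partial\Omega}$.*

*Proof.* Let $H$ be a solution. By (S1) on $\Omega\setminus\{a\}$, the function $u-H$ takes its values between $0$ and $(u-H)(a)$. So it has a global maximum or a global minimum at $a$. The first case gives $\overline\Theta(u,a)\le\theta$, and the second gives $\underline\Theta(u,a)\ge\theta$. Both contradict the hypothesis. ∎

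**Proof of Theorem 3.** Assume (B). A harmonic function has no strict local minimum, so its lower density is zero. Thus (Z) holds. Applying (Z) to the linear functions $\pm z_i$ gives (G).

$1\Rightarrow2$. Take $H_\theta$ from Theorem 2. By (B),
$$\underline\Theta(H_\theta,x_j)=\overline\Theta(H_\theta,x_j)\ge\theta_j>0.$$
So $H_\theta$ is not harmonic near $x_j$, and by (1) both densities equal $\theta_j$. Thus $H_\theta$ solves (P).

By (G), any solution of (P) has no upper test function at the points of $X$. It is therefore subharmonic on $\Omega$, and it equals $H_\theta$ by Theorem 2.

$2\Rightarrow3$ is trivial.

$3\Rightarrow1$. Since $F$ is a cone, solvability for $\theta_1=1$ and all $\varphi$ gives solvability for every $\theta_1>0$. A function violating (B), restricted to a small ball, would then contradict Lemma 4.2. ∎

**The uniformly elliptic case.** Let $F$ be defined by a uniformly elliptic, positively homogeneous operator. Suppose its downward-pointing fundamental solution $h$ is of finite type. Then $h$ is homogeneous of a degree in $(0,1)$ [ASS, Theorem 3].

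By [ASS, Theorem 5], a function $u$ that is continuous near $0$ and harmonic off $0$ satisfies one of the following.

* It is harmonic near $0$, and hence $C^1$.
* $u-u(0)$ is asymptotic to a positive multiple of $h$.
* $u-u(0)$ is asymptotic to a positive multiple of the upward-pointing fundamental solution, which in this case is negative.

In each case $\underline\Theta(u,0)=\overline\Theta(u,0)$. So (P) is uniquely solvable for all $k$, without convexity or symmetry.

## 5. Riesz singularities: Theorem 4

Put $\alpha=2-p\in(0,1)$ and $h=|x|^\alpha$. Property (G) holds.

### Proof of (a)

We combine a blow-up with the doubling of variables of Ishii and Lions [IL]. Suppose $u$ is harmonic near $0$ and $\overline\Theta(u,0)>0$. After multiplying by a constant, we may assume $\overline\Theta(u,0)=1/\alpha$.

By (D3) and the Arzelà–Ascoli theorem, the functions $r^{-\alpha}(u(rx)-u(0))$ converge locally uniformly along some sequence $r\to0$. The limit $U$ is harmonic on $\mathbb R^n$ and satisfies
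$$U(0)=0,\qquad U(x)-U(y)\le|x-y|^\alpha/\alpha.$$
By Lemma 4.1(a), $\max_{|x|=1}U=1/\alpha$. So for some unit vector $e$, the function
$$U(x)-U(y)-|x-y|^\alpha/\alpha$$
has a maximum at $(e,0)$.

The Hessian of $|z|^\alpha/\alpha$ at $e$ is $D=I-pP_e$. Choose $\kappa>0$ so small that $Q=D+2\kappa D^2$ satisfies $Q(e,e)<0$. The theorem on sums [CIL, Theorem 3.2] gives matrices $A$ and $A'$, in the closed superjet of $U$ at $e$ and the closed subjet of $U$ at $0$ respectively, such that
$$A(\xi,\xi)-A'(\eta,\eta)\le Q(\xi-\eta,\xi-\eta)\qquad(\xi,\eta\in\mathbb R^n).$$
Since $U$ is harmonic, $A\in F$ and $A'\notin\operatorname{Int}F$.

Taking $\xi=e$ and $\eta=0$ shows that $A$ has a negative eigenvalue. Taking $\xi=\eta+sA\eta$ gives
$$A'(\eta,\eta)\ge A(\eta,\eta)+\big(2s-s^2(\|A\|+\|Q\|)\big)|A\eta|^2.$$
Hence $A'\ge A+sA^2$ for small $s>0$. By (E), $A'\in\operatorname{Int}F$, a contradiction. This proves (Z). The second assertion of (a) follows from Theorem 2. ∎

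### The examples satisfying (E)

For uniformly elliptic cones, (E) holds because $A^2\ge0$ and $A^2\ne0$.

For $\{\sum a_i\lambda_i\ge0\}$ with $a_1>0$, adding $sA^2$ decreases no eigenvalue and strictly increases a negative $\lambda_1$. So (E) holds. The Riesz characteristic of this cone is $1+(a_2+\dots+a_n)/a_1$.

Now let $F$ be convex and $O(n)$-invariant, and let $\Gamma\subset\mathbb R^n$ be its symmetric cone of eigenvalues. Suppose $\lambda\in\Gamma$ has an entry $\lambda_j<0$, while $(\lambda_i+s\lambda_i^2)_i\notin\operatorname{Int}\Gamma$. Separation gives a vector $f\neq0$ with $f\cdot\mu\ge0$ for all $\mu\in\Gamma$ and $\sum f_i(\lambda_i+s\lambda_i^2)\le0$. All $f_i$ are nonnegative, so $f$ is supported on the zero entries of $\lambda$. Interchange $\lambda_j$ with an entry $\lambda_i$ for which $f_i>0$. This gives $\lambda'\in\Gamma$ with $f\cdot\lambda'=f_i\lambda_j<0$, a contradiction.

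### A reflection estimate

The next lemma is a variant of Alexandrov reflection. It uses only hyperplanes that pass through one singular point and stay away from the others.

**Lemma 5.1.** *Let $F$ be $O(n)$-invariant, and let $H\in C(\overline\Omega)$ be harmonic on $\Omega\setminus X$, with $X\subset\Omega$ finite. Suppose that*
$$|H(x)-H(y)|\le\omega(|x-y|)\qquad(x\in\overline\Omega,\ y\in\partial\Omega),$$
*where $\omega(t)=\varepsilon t^\alpha+Lt$ with $\varepsilon,L\ge0$. Then for each $a\in X$ there is a constant $C$ such that, for all small $r$,*
$$\operatorname{osc}_{\partial B_r(a)}H\le2\omega(2r)+Cr.$$

*Proof.* Take $a=0$ and fix a small $d>0$. Call a unit vector $\nu$ *admissible* if $|\nu\cdot x_j|\ge d$ for all $x_j\in X\setminus\{0\}$. Let $\nu$ be admissible, let $\sigma$ be the reflection in $\nu^\perp$, and put
$$W=\{x\in\Omega\cap\sigma\Omega:\nu\cdot x>0\}\setminus(X\cup\sigma X).$$
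With $C_0=d^{-1}\operatorname{osc}_{\overline\Omega}H$, we claim that
$$H(x)\le H(\sigma x)+\omega(2\nu\cdot x)+C_0\,\nu\cdot x\qquad(x\in\overline W). \tag{3}$$
On $W$ the right side is a harmonic function plus a smooth concave function, so it is superharmonic. By (S1), it suffices to check (3) on $\partial W$. There are three cases.

* If $\nu\cdot x=0$, then $\sigma x=x$.
* If $x$ or $\sigma x$ lies on $\partial\Omega$, use the hypothesis and $|x-\sigma x|=2\nu\cdot x$.
* Otherwise $x\in(X\cup\sigma X)\setminus\{0\}$, and $C_0\,\nu\cdot x\ge\operatorname{osc}H$.

This proves (3). Applying it also to $-\nu$ gives
$$|H(x)-H(\sigma x)|\le\omega(2r)+C_0r\qquad\text{for }|x|=r\text{ small}.$$

It remains to join any two unit vectors $\xi,\xi'$ by two admissible reflections. For $x_j\ne0$, the measure of
$$\{w\in S^{n-1}:|(\xi-w)\cdot x_j|<2d\}$$
tends to zero with $d$, uniformly in $\xi$. So if $d$ is small, depending only on $X$, there is a unit vector $w\ne\xi,\xi'$ outside all these sets for both $\xi$ and $\xi'$. The reflection exchanging $\xi$ and $w$ has normal $(\xi-w)/|\xi-w|$, which is admissible because $|\xi-w|\le2$. The same holds for $\xi'$. ∎

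By Lemma 4.1(a), the limit of $r^{-\alpha}\max_{\partial B_r(a)}(u-u(a))^+$ as $r\to0$ exists for subharmonic $u$. Therefore
$$\operatorname{osc}_{\partial B_r(a)}u=o(r^\alpha)\quad\Longrightarrow\quad\underline\Theta(u,a)=\overline\Theta(u,a). \tag{4}$$

### Proof of (b)

Theorem 3 gives (B) $\Rightarrow$ (Z). Conversely, assume (Z). Let $u$ be subharmonic near a closed ball $\overline B$ centred at $a$, and harmonic off $a$.

At each point of $\partial B$ the upper density of $u$ vanishes. By (D3) and compactness, for every $\varepsilon>0$ there is $L_\varepsilon$ with
$$|u(x)-u(y)|\le\varepsilon|x-y|^\alpha+L_\varepsilon|x-y|\qquad(x\in\overline B,\ y\in\partial B).$$
Lemma 5.1 gives
$$\limsup_{r\to0}r^{-\alpha}\operatorname{osc}_{\partial B_r(a)}u\le2^{1+\alpha}\varepsilon.$$
Since $\varepsilon$ is arbitrary, (4) proves (B). The last assertion of (b) follows from (a) and Theorem 3. ∎

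### Proof of (c)

The boundary is strictly $F$-convex and strictly $\widetilde F$-convex, so $\Omega$ is regular. Let $H=H_\theta$ be given by Theorem 2.

By [HL1, Theorem 5.12], $\Omega$ has smooth defining functions $\rho$ and $\tilde\rho$, negative in $\Omega$, with $D^2\rho\in\operatorname{Int}F$ and $D^2\tilde\rho\in\operatorname{Int}\widetilde F$ on $\overline\Omega$. Extend $\varphi$ to a function in $C^2(\overline\Omega)$. For large $C$, the function $\varphi+C\rho$ is subharmonic, $\varphi-C\tilde\rho$ is superharmonic, and
$$\varphi+C\rho\le H\le\varphi-C\tilde\rho$$
holds on $\partial\Omega\cup X$. By (S1) it holds on $\overline\Omega$.

So Lemma 5.1 applies with $\omega(t)=Lt$, and
$$\operatorname{osc}_{\partial B_r(x_j)}H=O(r). \tag{5}$$
By (4), $\underline\Theta(H,x_j)=\overline\Theta(H,x_j)\ge\theta_j>0$. By (D4) and (1), both densities equal $\theta_j$. Thus $H$ solves (P), and uniqueness follows as in Theorem 3.

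Finally, the two parts of Lemma 4.1 give
$$\min_{\partial B_r(x_j)}H\le H(x_j)+\theta_jr^\alpha\le\max_{\partial B_r(x_j)}H.$$
Together with (5), this gives the stated expansion. ∎

## 6. Two counterexamples

Let $1<p<2$, $\alpha=2-p$ and $h=|x|^\alpha$.

**Example 6.1: Theorem 4(c) fails for continuous data.** For $n\ge4$, let
$$F=\{A:\lambda_1+(p-1)\lambda_n\ge0,\ \lambda_2\ge0\}.$$
This is an $O(n)$-invariant cone of Riesz characteristic $p$. Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$ and put $u=|x'|^\alpha$.

Where $x'\ne0$, the eigenvalues of $D^2u$ are a positive multiple of $(1-p,0,\dots,0,1)$. So $D^2u\in\partial F$ there. Where $x'=0$, there is no upper test function. Every lower test function at such a point has nonpositive Hessian on $\{0\}\times\mathbb R^{n-2}$. Its Hessian therefore has $\lambda_2\le0$ and is not in $\operatorname{Int}F$.

Thus $u$ is harmonic on $\mathbb R^n$, with $\underline\Theta(u,0)=0$ and $\overline\Theta(u,0)=1$. By Lemma 4.2, problem (P) on the unit ball, with $X=\{0\}$ and the Hölder data $\varphi=|x'|^\alpha$, has no solution for $0<\theta<1$.

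**Example 6.2: a convex cone with no Green function asymptotic to the Riesz kernel.** On $\mathbb C^m$, $m\ge2$, with complex structure $J$, let
$$F=\{A:A(v,v)+(p-1)A(Jv,Jv)\ge0\text{ for all }v\}.$$
This convex cone is invariant under all of $GL(m,\mathbb C)$. For $A=I-pP_e$, the defining expression equals
$$p\big(|v|^2-\langle v,e\rangle^2-(p-1)\langle Jv,e\rangle^2\big).$$
It is nonnegative and vanishes at $v=e$. So $F$ has Riesz characteristic $p$.

Take $T\in GL(m,\mathbb C)$ with extreme singular values $s_-<s_+$, and let $\Omega=\{|Tz|<1\}$. By invariance, $u=c(|Tz|^\alpha-1)$ is harmonic off $0$ for every $c>0$. It vanishes on $\partial\Omega$, and its lower and upper densities at $0$ are $cs_-^\alpha$ and $cs_+^\alpha$.

Given $\theta>0$, choose $c$ with $cs_-^\alpha<\theta<cs_+^\alpha$. Lemma 4.2 shows that (P), with $X=\{0\}$ and $\varphi=0$, has no solution on this ellipsoid for any $\theta>0$.

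## 7. Prescribing values: Theorem 5

Let $H\in C(\overline\Omega)$ be harmonic off $X$ and equal to $\varphi$ on $\partial\Omega$. We first show that $H$ is subharmonic across $X$.

The Hessian of $-\log|x|$ is a positive multiple of $2P_e-I$, where $e=x/|x|$. For a unit vector $e'\perp e$ we have $2P_e-I\le I-pP_{e'}\in\partial F$. So $-\log|x|$ is superharmonic off $0$.

Let $\ell$ be affine and $r$ small. On annuli about $x_j$ with outer radius $r$ and inner radius tending to zero, compare $H-\ell$ with
$$\max_{\partial B_r(x_j)}(H-\ell)+\varepsilon\log\frac r{|x-x_j|}.$$
Letting $\varepsilon\to0$ and using continuity gives $(H-\ell)(x_j)\le\max_{\partial B_r(x_j)}(H-\ell)$. So $H-\ell$ has no strict local maximum at $x_j$. Lemma 2.3, applied to $-H$ and $\widetilde F$, shows that $H$ is subharmonic at $x_j$.

By Theorem 2, $H=H_\theta$ with $\theta_j=\overline\Theta(H,x_j)$. So $\theta\mapsto H_\theta|_X$ maps onto $\mathcal V$. Since (B) implies (Z), every $H_\theta$ has lower and upper density $\theta_j$ at $x_j$. Also, by (S1),
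$$\|H_\theta-H_{\theta'}\|_{C(\overline\Omega)}=\max_j|H_\theta(x_j)-H_{\theta'}(x_j)|.$$
It follows that the map is injective and that $\mathcal V$ is closed. By (D2), the inverse map is continuous.

The envelope construction gives $H_{(t,\dots,t)}\le H_\theta\le H_0$ for $\theta\in[0,t]^k$. So if $\theta^i\to\theta$, the vectors $H_{\theta^i}|_X$ are bounded. Each of their limit points lies in $\mathcal V$ and, by continuity of the inverse, equals $H_\theta|_X$. Hence the map is a homeomorphism.

The first part of the proof gives the inclusion $\subset$ in (2). Conversely, let $u$ be as in (2). Let $H$ be the supremum of all subharmonic $w\in C(\overline\Omega)$ with $w\le\varphi$ on $\partial\Omega$ and $w\le u$ on $X$. Repeat Step 1 of the proof of Theorem 2, with $u$ in place of $\psi$. It shows that $H$ is continuous on $\overline\Omega$, harmonic off $X$, and equal to $\varphi$ on $\partial\Omega$. Since $u$ belongs to the family, $H|_X=u|_X$. This proves (2).

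If $F$ is convex, convex combinations of subharmonic functions are subharmonic. So (2) shows that $\mathcal V$ is convex. ∎
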